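\documentstyle[multicol,aps]{revtex}
\begin{document}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{{\rm E}}
\newcommand{\bu}{{\bf u}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bw}{\mbox{\boldmath $\omega$}}

\title{Lower bounds on the mean square pressure gradient and particle acceleration in stationary turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The mean square pressure gradient supplies most of the particle acceleration variance in turbulence. It is a small difference of integrals of fourth order structure functions, and estimates of its Reynolds number dependence have had to assume how much of them survives. In this paper we derive two lower bounds from the Navier-Stokes equations, without closure or isotropy. The first shows that in a smooth stationary flow with weak large scale forcing, the pressure gradient is at least of the Heisenberg-Yaglom order $\epsilon^{3/4}\nu^{-1/4}$ whenever the velocity field has curvature of order one in Kolmogorov units. This is false for general incompressible fields, and the proof uses the entropy of diffusing particles. The second is an explicit inequality with a sharp constant, containing only one point statistics. Together with a companion inequality it shows that the cancellation cannot remove the intermittency correction unless enstrophy and dissipation become equal point by point in intense events.
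\end{abstract}

\begin{multicols}{2}
\narrowtext

The acceleration ${\bf a}$ of a fluid particle is a sensitive probe of small scale turbulence. Its variance is usually reported as
\begin{equation}
\beta=\nu^{1/2}\epsilon^{-3/2}\la |{\bf a}|^2\ra ,
\end{equation}
with $\nu$ the kinematic viscosity and $\epsilon$ the mean dissipation per unit mass. We write $\beta_p$ and $\beta_\nu$ for the same quantity formed from the pressure gradient $\nabla p$ (at unit density) and from the viscous force $\nu\nabla^2\bu$. Heisenberg and Yaglom \cite{hy} deduced from the 1941 Kolmogorov theory that $\beta_p$ is a constant. Refined similarity makes it proportional to the $3/2$ moment of the normalized dissipation. Both this and the multifractal model \cite{borgas} give a growth close to $R_\lambda^{0.14}$ with the Taylor microscale Reynolds number.

Early direct numerical simulations (DNS) \cite{vy} found that $\beta$ is almost entirely due to $\beta_p$ and grows rapidly, while the experiment of Voth et al.\ \cite{voth} found a plateau at high $R_\lambda$. More recent DNS by Buaria and Sreenivasan \cite{bs} give $\beta\sim R_\lambda^{0.25}$.

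The usual exact starting point is the formula of Hill and Wilczak \cite{hw} for isotropic turbulence,
\begin{equation}
\la|\nabla p|^2\ra=4\int_0^\infty r^{-3}[L(r)+T(r)-6M(r)]\,dr ,
\label{hw}
\end{equation}
in which $L$, $T$ and $M$ are the longitudinal, transverse and mixed structure functions of fourth order. Nelkin and Chen \cite{nc} reconciled the early DNS with the experiment by separating the quasi-Gaussian part of (\ref{hw}) from an intermittency correction. They stressed that the strong cancellation among the three terms makes this correction hard to extrapolate. Hill \cite{hill} later took the ratio of (\ref{hw}) to its longitudinal part to be constant at high Reynolds number. We know of no derivation that keeps such a ratio away from zero.

Kinematics cannot supply one. The incompressible field
\begin{equation}
\bu=(\sin(y-\sin z),\ \sin z,\ 0)
\label{example}
\end{equation}
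has a strictly triangular gradient, so the source of the pressure vanishes everywhere. Its mean enstrophy production is $1/4$. Random shifts and rotations turn it into an isotropic ensemble with negative derivative skewness, finite flatness, and complete cancellation in (\ref{hw}).

We therefore use the equations of motion,
\begin{equation}
\partial_t\bu+\bu\cdot\nabla\bu-\nu\nabla^2\bu={\bf f}-\nabla p\equiv{\bf g},
\label{ns}
\end{equation}
with $\nabla\cdot\bu=\nabla\cdot{\bf f}=0$. By a {\it stationary flow} we mean an ensemble of smooth solutions in a periodic box of any size, statistically stationary in time, with $\epsilon>0$. The fields and their derivatives are taken to be bounded on the ensemble, but these bounds enter none of our estimates. Brackets denote the average over space and ensemble, $\la A;B\ra$ is the average of $A$ times the indicator of the event $B$, and $\|A\|_q=\la|A|^q\ra^{1/q}$. Since ${\bf a}+\nabla p$ is solenoidal, $\beta\ge\beta_p$.

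From here on we use Kolmogorov units, $\nu=\epsilon=1$, so that $\la|\nabla\bu|^2\ra=1$. Let $\bw$ be the vorticity, $\omega$ its magnitude, ${\bf n}$ its direction and $S$ the rate of strain. Put $\sigma=(2S_{ij}S_{ij})^{1/2}$, so that $\sigma^2$ is the local dissipation and $\la\omega^2\ra=\la\sigma^2\ra=1$. The enstrophy balance is
\begin{equation}
\beta_\nu=\la|\nabla\bw|^2\ra=\la\bw\cdot S\bw\ra+\la\bw\cdot\nabla\times{\bf f}\ra .
\label{enst}
\end{equation}
The production term equals $-7{\cal S}/(6\sqrt{15})$, where ${\cal S}$ is the longitudinal derivative skewness formed from direction averaged moments. The last term is at most $\phi=\|\nabla\times{\bf f}\|_2$ in magnitude. For a force acting at the integral scale, the usual estimates give $\la|{\bf f}|\ra\sim R_\lambda^{-1/2}$ and $\phi\sim R_\lambda^{-2}$.

Our first result concerns the second difference $\delta^2_\br\bu=\bu(\bx+\br)+\bu(\bx-\br)-2\bu(\bx)$, which measures the departure of the velocity from a linear field.

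{\it (I) For every $\kappa>0$ there is a constant $c(\kappa)>0$ with the following property. If a stationary flow has $\la|\delta_\br^2\bu|\ra\ge\kappa$ for some $|\br|\le1$, then $\la|{\bf g}|\ra\ge c(\kappa)$, and hence}
\begin{equation}
\beta_p^{1/2}\ge\la|\nabla p|\ra\ge c(\kappa)-\la|{\bf f}|\ra .
\label{one}
\end{equation}
{\it The hypothesis holds, with $\kappa$ depending only on $b$ and $F_0$, whenever $\beta_\nu\ge b>0$, $\la|\nabla\bu|^4\ra\le F_0$ and $\phi\le1$.}

The constant does not depend on the box, the force or the Reynolds number. For a weak force, then, the skewness and flatness alone put a positive floor under $\beta_p$, in contrast with (\ref{example}). Neither the force term nor the hypothesis can be dropped. The laminar flow $\bu=(\sqrt2\,k^{-1}\sin ky,0,0)$ has $\nabla p=0$ for every $k$, and its force and second differences tend to zero with $k$.

The second result is explicit. For a vorticity threshold $w>0$ define
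\begin{eqnarray}
J(w)&=&{\textstyle\frac12}\la\omega^2-\sigma^2;\ \omega>w\ra ,\nonumber\\
\Pi(w)&=&\la\omega\,{\bf n}\cdot S{\bf n}+{\bf n}\cdot\nabla\times{\bf f};\ \omega>w\ra .
\end{eqnarray}
Thus $2J$ is the fraction of the enstrophy lying in the regions $\omega>w$, less the fraction of the dissipation lying there.

{\it (II) In every stationary flow $\Pi\ge0$ almost everywhere, and}
\begin{equation}
\beta_p\ge\int_0^\infty\frac{J(w)^2}{\Pi(w)}\,dw ,
\label{two}
\end{equation}
{\it with $0/0$ read as zero. The right side cannot be multiplied by any constant larger than one.}

The idea behind (I) is as follows. If ${\bf g}$ were negligible, the velocity seen by a particle diffusing backward in time would be a martingale. After a long time $s$ the velocity would spread as $s^{1/2}$ and the position as $s^{3/2}$, as in Obukhov's model of dispersion \cite{obukhov}. The entropy of the pair would grow as $6\log s$, and that of the position only as $(9/2)\log s$. But in a given realization of the flow, the velocity is a function of the position. Backward stochastic trajectories are a familiar tool for (\ref{ns}) and for scalar dissipation \cite{ci}. The use of entropy growth to restrict harmonic functions is due to Avez and to Kaimanovich and Vershik, and we borrow it from the work of Benjamini et al.\ on random environments \cite{bdky}.

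To turn this idea into a proof we need four standard facts. Entropy means differential entropy.

(a) The entropy of a vector is at most the sum of the entropies of its components in any orthonormal frame. A real variable $Y$ has entropy at most $1+\log(2\E|Y|)$ \cite{ct}.

(b) A density $q$ in three dimensions with entropy $h$ satisfies Stam's inequality $\int|\nabla q|^2/q\ge6\pi\exp(1-2h/3)$ \cite{dct}.

(c) Mutual information is nonnegative, and does not increase when each variable is replaced by a function of itself. It is lower semicontinuous under weak convergence of the joint law \cite{ct,posner}.

(d) Let $D_k$ be vector martingale differences with $N^{-1}\sum_{k\le N}D_kD_k^T\to\Sigma$ almost surely, where $\Sigma$ is not random. Suppose $N^{-1/2}\E\max_{k\le N}|D_k|\to0$ along $N=2^j$. Then, along the same sequence, the process $N^{-1/2}\sum_{k\le Nt}D_k$ converges in law to Brownian motion with covariance $\Sigma$. This is a case of Theorem 7.1.4 of \cite{ek}.

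Suppose now that the first assertion of (I) is false. Then there is a sequence of stationary flows, labeled by $n$, with $G_n=\la|{\bf g}|\ra\to0$ and $\la|\delta^2_\br\bu|\ra\ge\kappa$ for some $\br=\br_n$ of length at most one. We may assume $G_n\le1$, and we mostly suppress the label. Constants $C$ are independent of $n$. We reach a contradiction in five steps.

{\it First, we derive an entropy inequality for each flow.} Choose $\bx$ uniformly in the box, independently of the flow, and let $\theta$ denote the realization of the flow together with $\bx$. With an independent Brownian motion $W$, define a path in infinite space by
\[
dX_s=-V_s\,ds+\sqrt2\,dW_s,\qquad V_s=\bu(X_s,-s),
\]
and $X_0=\bx$. It\^o's formula and (\ref{ns}) give
\begin{equation}
dV_s=-{\bf g}\,ds+\sqrt2\,(dW_s\cdot\nabla)\bu ,
\label{ito}
\end{equation}
with the fields evaluated at $(X_s,-s)$. By incompressibility, $X_s$ reduced to the box stays uniform and independent of the flow. The reduced position and the time shifted flow therefore form a stationary Markov process, and one point averages along the path equal Eulerian averages. We write $\E$ for the average over both $\theta$ and $W$.

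Let $q_s$ be the density of $X_s$ given $\theta$, let $h(s)$ be its entropy, and put $H(s)=\E h(s)$. The density solves $\partial_sq=\bu\cdot\nabla q+\nabla^2q$ and has Gaussian tails, so $dh/ds=\int|\nabla q|^2/q$. By (b), $\exp(2h/3)$ grows at a rate of at least $4\pi e$, and hence $H(s)\ge0$ for $s\ge1$. Equation (\ref{ito}) gives $\E|X_2-\bx+2V_0|\le C$, so $H(2)\le C$ by (a) and Jensen's inequality. Consequently there is a time $\tau=\tau_n$ in $[1,2]$ with
\begin{equation}
\E\int|\nabla q_\tau|^2/q_\tau\le C .
\label{fisher}
\end{equation}

Using $\tau$ as a time step, define the stationary sequence of six component vectors $D_k=(\xi_k,\zeta_k)$ by
\begin{eqnarray*}
\xi_k&=&X_{k\tau}-X_{(k-1)\tau}+\tau V_{(k-1)\tau},\\
\zeta_k&=&\tau\,[V_{k\tau}-V_{(k-1)\tau}].
\end{eqnarray*}
These are the integrals over the $k$th step of $\sqrt2\,dW_s-(k\tau-s)dV_s$ and of $\tau\,dV_s$. By (\ref{ito}),
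\begin{equation}
D_k=D_k'+D_k'',\quad \E|D_k'|^2\le C,\quad \E|D_k''|\le CG_n ,
\label{split}
\end{equation}
where $D_k'$ has mean zero given $\theta$ and the earlier steps. Let $Z_N=(Y_N,U_N)$, where
\begin{equation}
Y_N=\sum_{k\le N}[\xi_k-(N-k)\zeta_k],\qquad U_N=\sum_{k\le N}\zeta_k .
\label{z}
\end{equation}
Summation gives $Y_N=X_{N\tau}-\bx+N\tau V_0$ and $U_N=\tau(V_{N\tau}-V_0)$. For given $\theta$, therefore, $Z_N$ is a function of $X_{N\tau}$.

Let $\mu=\mu_n$ be the law of $(D_1,D_2,\ldots)$ given $\theta$. This is a random probability measure, and $\E_\mu$ and $I_\mu$ will denote expectation and mutual information under it. By the Markov property and stationarity, the mutual information of $X_{N\tau}$ and $X_{2N\tau}$ given $\theta$ has mean $H(2N\tau)-H(N\tau)$. By (c), this is at least $\E I_\mu(Z_N;Z_{2N})$. We sum over $N=1,2,4,\ldots,2^{K-1}$, and use $H(\tau)\ge0$ and (a), to obtain
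\begin{equation}
\sum_{j=0}^{K-1}\E I_\mu(Z_{2^j};Z_{2^{j+1}})\le C+\E\,\Phi_{2^K}(\mu).
\label{key}
\end{equation}
Here
\[
\Phi_N(\mu)=\min\sum_{i=1}^3\log(1+\E_\mu|{\bf e}_i\cdot Y_N|),
\]
and the minimum is over orthonormal frames.

{\it Second, we let $n\to\infty$.} By (\ref{split}), each $D_k$ is uniformly integrable in $n$. The averaged laws $\E\mu_n$ are thus tight in the product topology, and along a subsequence $\mu_n$ converges in distribution to a random measure, again called $\mu$. Under its average the $D_k$ are stationary, and (\ref{split}) gives $\E|D_k|^2\le C$.

Inequality (\ref{key}) holds for the limit. On the left we use lower semicontinuity. On the right we replace $|{\bf e}_i\cdot Y_N|$ by its minimum with a large constant. This makes $\Phi_N$ bounded and upper semicontinuous in $\mu$, and by uniform integrability it changes $\E\Phi_N$ by an amount that is small uniformly in $n$.

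For any bounded continuous function $\psi$ of $D_1,\ldots,D_{k-1}$, (\ref{split}) gives $\E|\E_{\mu_n}(\psi D_k)|\le CG_n\sup|\psi|$. Truncating $D_k$ in the same way shows that $\E_\mu(\psi D_k)=0$ almost surely. A countable family of $\psi$ suffices, so the $D_k$ are martingale differences under almost every $\mu$.

{\it Third, we check the hypotheses of (d) for almost every $\mu$.} By the ergodic theorem, $N^{-1}\sum_{k\le N}D_kD_k^T$ converges almost surely to $\Sigma$, the conditional mean of $D_1D_1^T$ given the shift invariant events. We must show that $\Sigma$ is not random once $\mu$ is given.

Let $A_N$ and $A_N'$ be the averages of a bounded continuous function of $D_k$ over $0<k\le N$ and over $N<k\le2N$. For finite $n$, the variance of $A_N$ given $\theta$ has the same mean as the variance of $A_N'$ given $\theta$ and the path up to time $N\tau$. Since $A_N$ is known at that time,
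\[
\E\,{\rm Var}_\mu(A_N)\le\E(A_N'-A_N)^2 .
\]
Both sides pass to the limit $n\to\infty$. As $N\to\infty$, the averages $A_N$ and $A_N'=2A_{2N}-A_N$ have the same limit, which therefore has zero variance under $\mu$. Apply this to the entries of $D_kD_k^T$ multiplied by a continuous cutoff, and remove the cutoff by dominated convergence for conditional means. It follows that $\Sigma$ is determined by $\mu$. Moreover, the projection of $D_k$ on the kernel of $\Sigma$ has zero mean square, so every $D_k$ lies in the range of $\Sigma$.

For the remaining hypothesis, stationarity gives for any $\alpha>0$
\[
\sum_{N=2^j}N^{-1/2}\sum_{k\le N}\E\left[|D_k|;|D_k|>\alpha N^{1/2}\right]\le\frac4\alpha\E|D_1|^2 .
\]
The same series with $\E_\mu$ is then finite almost surely, so its terms tend to zero. Thus $\limsup N^{-1/2}\E_\mu\max_{k\le N}|D_k|\le\alpha$ along $N=2^j$, for every rational $\alpha>0$.

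{\it Fourth, we compare the two sides of (\ref{key}) for large $K$,} allowing for a degenerate $\Sigma$. Let $P$ be the orthogonal projection on the range of the $\zeta$ block of $\Sigma$, let $m$ be its rank, and put $P'=1-P$. Then $P'\zeta_k=0$. Let $B_t=(B_t^\xi,B_t^\zeta)$ be Brownian motion with covariance $\Sigma$. Denote by $d_0$ the rank of the covariance of $P'B^\xi_1$, and by $d$ that of $(P'B_1^\xi,B_1^\zeta)$. These ranks depend on $\mu$, and $d\ge d_0$.

In $\Phi_N$ choose $m$ frame vectors in the range of $P$, and $d_0$ in the range of the covariance of $P'B_1^\xi$. Along the second group, $Y_N$ reduces to $\sum\xi_k$. Along any remaining frame vector it vanishes. Orthogonality of martingale differences gives $\E|Y_N|\le CN^{3/2}$ and $\E|\sum_{k\le N}\xi_k|\le CN^{1/2}$. Since $\log(1+Mx)\le\log M+x$ for $M\ge1$ and $x\ge0$, we find
\begin{equation}
\E\Phi_N\le C+{\textstyle\frac12}\E(3m+d_0)\log N .
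\label{upper}
\end{equation}

On the other side, (d) and (\ref{z}) show that under almost every $\mu$ the vectors
\[
(N^{-3/2}PY_{Nt},\ N^{-1/2}P'Y_{Nt},\ N^{-1/2}U_{Nt}),
\]
for $t=1,2$, converge jointly in law along $N=2^j$ to
\[
\Xi_t=\Big(-\int_0^tB_s^\zeta ds,\ P'B_t^\xi,\ B_t^\zeta\Big).
\]
The variable $\int_0^tB_s^\zeta ds-tB_t^\zeta/2$ is independent of $B_t$ and has covariance of rank $m$. Hence $\Xi_t$ is a nondegenerate Gaussian vector in a fixed space of dimension $m+d$. By scaling, its entropy in that space is a constant plus $\frac12(3m+d)\log t$. Also, $\Xi_2$ is a linear function of $\Xi_1$ plus an independent copy of $\Xi_1$, so their mutual information is the difference of their entropies. By (c),
\begin{equation}
\liminf_{j\to\infty}I_\mu(Z_{2^j};Z_{2^{j+1}})\ge{\textstyle\frac12}(3m+d)\log2 .
\label{lower}
\end{equation}

Divide (\ref{key}) by $K$ and let $K\to\infty$. Fatou's lemma with (\ref{upper}) and (\ref{lower}) gives $\E d\le\E d_0$, so that $d=d_0$ almost surely. On the range of $\Sigma$, therefore, $\zeta$ is a linear function of $P'\xi$. In particular, for almost every $\mu$ there is a matrix $\Lambda$ such that $\zeta_1=\Lambda\xi_1$ with $\mu$ probability one.

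{\it Fifth, we return to the velocity field.} The infimum of $\E_\mu\min(1,|\zeta_1-\Lambda\xi_1|)$ over rational matrices $\Lambda$ is a bounded, upper semicontinuous function of $\mu$. It vanishes for the limit, so its mean for $\mu_n$ tends to zero. By the definitions of $\xi_1$ and $\zeta_1$, there are then affine maps $\ell$, depending on $n$ and $\theta$, such that for each $\alpha>0$ the set
\[
\Omega=\{{\bf y}:|\bu({\bf y},-\tau)-\ell({\bf y})|>\alpha\}
\]
satisfies $\E\int_\Omega q_\tau\to0$.

A shift by ${\bf z}$ changes $\sqrt{q_\tau}$ by at most $|{\bf z}|(\int|\nabla\sqrt{q_\tau}|^2)^{1/2}$ in $L^2$. By (\ref{fisher}),
\[
{\rm Prob}(X_\tau\pm{\bf z}\in\Omega)\le2\E\int_\Omega q_\tau+C|{\bf z}|^2 .
\]
Affine maps have zero second differences, and $X_\tau$ samples the flow uniformly. We thus obtain the Eulerian estimate
\[
{\rm Prob}(|\delta^2_{\bf z}\bu|>4\alpha)\le C|{\bf z}|^2+o(1),
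\]
where $o(1)$ tends to zero as $n\to\infty$, uniformly in ${\bf z}$. Now take ${\bf z}=\br/j$ with $j$ a positive integer, and use the identity
\[
\delta_\br^2\bu({\bf y})=\sum_{|i|<j}(j-|i|)\,\delta^2_{\bf z}\bu({\bf y}+i{\bf z}).
\]
There are fewer than $2j$ terms and the weights sum to $j^2$, so
\[
\limsup_{n\to\infty}{\rm Prob}(|\delta_\br^2\bu|>4j^2\alpha)\le C/j .
\]
Choosing $j$ large and then $\alpha$ small shows that $\delta^2_\br\bu\to0$ in probability. Since $\|\delta^2_\br\bu\|_2\le2$, it follows that $\la|\delta^2_\br\bu|\ra\to0$. This contradiction proves (\ref{one}).

For the last assertion of (I), let $C$ depend on $F_0$, and let $\delta$ denote the first difference over $\br$. By (\ref{enst}), $\beta_\nu\le C$. The vorticity equation gives
\begin{eqnarray*}
(\partial_t+\bu\cdot\nabla-\nabla^2)\delta\bw&=&\delta(S\bw+\nabla\times{\bf f})\\
&&-(\delta\bu\cdot\nabla)\bw(\bx+\br).
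\end{eqnarray*}
Multiply by $\delta\bw$ and average. Since $\|\delta\bw\|_2\le|\br|\beta_\nu^{1/2}$ and $\|\delta\bu\|_4\le|\br|F_0^{1/4}$,
\begin{eqnarray*}
\|\nabla\delta\bw\|_2^2&\le&2\|\delta\bw\|_2(\|S\bw\|_2+\phi)\\
&&+2\|\bw\|_4\|\delta\bu\|_4\,\beta_\nu^{1/2}\le C|\br| .
\end{eqnarray*}
The left side equals $\|\delta\nabla\nabla\bu\|_2^2$, so Taylor's formula gives $\|\delta_\br^2\bu-(\br\cdot\nabla)^2\bu\|_2\le C|\br|^{5/2}$. The average of $\|(\br\cdot\nabla)^2\bu\|_2^2$ over directions is $|\br|^4\beta_\nu/5$. Hence $\|\delta_\br^2\bu\|_2\ge|\br|^2b^{1/2}/4$ in some direction, for a small length $|\br|$ fixed by $b$ and $F_0$. H\"older's inequality $\|A\|_1\ge\|A\|_2^3/\|A\|_4^2$ then supplies $\kappa$, and the proof of (I) is complete.

We turn to (II). Its ingredients are the Poisson equation in the form of Bradshaw and Koh \cite{bk},
\begin{equation}
\nabla^2p={\textstyle\frac12}(\omega^2-\sigma^2),
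\label{poisson}
\end{equation}
and the balance for convex functions of $\omega$ used by Constantin \cite{constantin}. Where $\omega>0$,
\[
(\partial_t+\bu\cdot\nabla-\nabla^2)\omega=\omega\,{\bf n}\cdot S{\bf n}+{\bf n}\cdot\nabla\times{\bf f}-\omega|\nabla{\bf n}|^2 .
\]
Let $\psi$ be smooth with compact support in $w>0$. Multiply this equation by $\int_0^\omega\psi^2dw$ and average. The time derivative and the advection drop out, and the last term is nonpositive, so
\begin{equation}
\la\psi(\omega)^2|\nabla\omega|^2\ra\le\int_0^\infty\psi^2\,\Pi\,dw .
\label{level}
\end{equation}
This shows that $\Pi\ge0$ almost everywhere. Next put $\Psi=\int_0^\omega\psi\,dw$. By (\ref{poisson}), $\la\nabla p\cdot\nabla\Psi\ra=-\int\psi J\,dw$. Expanding $\la|\nabla(p+\Psi)|^2\ra\ge0$ and using (\ref{level}), we get
\[
\beta_p\ge\int_0^\infty(2\psi J-\psi^2\Pi)\,dw .
\]
Both $J$ and $\Pi$ are bounded and vanish at large $w$, so this extends by approximation to every bounded measurable $\psi$. The choice $\psi=J/(\Pi+\alpha)$ gives $\beta_p\ge\int J^2/(\Pi+\alpha)\,dw$, and (\ref{two}) follows as $\alpha\to0$.

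To see that the constant is sharp, take a straight vortex with vorticity $\omega_0=\exp(-\rho^2)$ at distance $\rho$ from its axis. Cut off its velocity smoothly between radii $R$ and $2R$, repeat it periodically, and hold it steady with ${\bf f}=-\nabla^2\bu$. No rescaling is needed, since (\ref{two}) uses only $\nu=1$. Fix $\rho_1$ and take $R$ large. For $\rho<\rho_1$ the region $\omega>\omega_0(\rho)$ is then the cylinder of radius $\rho$. Per unit length of vortex,
\[
J=2\pi\rho\,p'(\rho),\qquad \Pi=2\pi\rho\,|\omega_0'(\rho)| .
\]
These thresholds contribute exactly $\int_0^{\rho_1}2\pi\rho\,p'^2d\rho$ to the right side of (\ref{two}). Since $p'=O(\rho^{-3})$, the rest of the left side is $O(\rho_1^{-4})$, and the ratio of the two sides tends to one. This completes the proof of (II). The example is forced on the scale of its core, and we do not claim that turbulence comes close to equality.

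Two moment inequalities display the consequences. We have $\int\Pi\,dw=\beta_\nu$ by (\ref{enst}), and $2\int J\,dw=(1-\gamma)\la\omega^3\ra$, where $\gamma=\la\omega\sigma^2\ra/\la\omega^3\ra$. The Schwarz inequality applied to (\ref{two}) gives
\begin{equation}
\beta_p\,\beta_\nu\ge{\textstyle\frac14}(1-\gamma)^2\la\omega^3\ra^2 .
\label{product}
\end{equation}

The companion inequality contains only averages of nonnegative quantities. Define the mismatch between vorticity and strain by
\[
\Theta=\la(\omega-\sigma)^2(\omega+\sigma)\ra/\la\sigma^3\ra .
\]
Multiply (\ref{poisson}) by $\omega-\sigma$ and integrate by parts. Both $\|\nabla\omega\|_2^2$ and $\|\nabla\sigma\|_2^2$ are at most $\beta_\nu$, so $\Theta\la\sigma^3\ra\le4(\beta_p\beta_\nu)^{1/2}$. Betchov's relation \cite{betchov} is $\la\bw\cdot S\bw\ra=-4\la\det S\ra$, and a traceless $S$ obeys $4|\det S|\le\sigma^3/(3\sqrt3)$. With (\ref{enst}) and $\la\sigma^3\ra\ge1$, we arrive at
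\begin{equation}
\beta_p\ge\frac{3\sqrt3}{16}\,\frac{\Theta^2}{1+3\sqrt3\,\phi}\,\la\sigma^3\ra .
\label{rsh}
\end{equation}

Now $\la\sigma^3\ra$ is the $3/2$ moment of the normalized dissipation. Thus the refined similarity formula is a rigorous lower bound, with a prefactor that can be measured at a single point. If the skewness grows without limit then so does $\la\sigma^3\ra$, by Betchov's relation. A lasting plateau in $\beta$, at bounded $\phi$, would then require
\begin{equation}
\la|\omega-\sigma|^3\ra/\la\sigma^3\ra\le\Theta=O(\la\sigma^3\ra^{-1/2})\to0 .
\label{plateau}
\end{equation}
Enstrophy and dissipation would have to become equal point by point in the events that dominate these moments, as they are in (\ref{example}).

This is much more than equality of their scaling exponents, for which Nelkin \cite{nelkin} argued from (\ref{poisson}). The triangle inequality gives $\Theta^{1/3}\ge|\,\|\omega\|_3/\|\sigma\|_3-1|$, so even a fixed ratio $\la\omega^3\ra/\la\sigma^3\ra>1$ excludes (\ref{plateau}). The local flow geometries that permit $\omega\approx\sigma$ have been examined by Massey \cite{massey}. In DNS the enstrophy remains the more intermittent quantity \cite{bpby}, although extreme values of the two increasingly occur together \cite{yds}.

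Inequality (\ref{product}) also bears on the excess of the DNS exponent over the multifractal one. Suppose that $\gamma$ stays below a constant less than one, that $\phi\to0$, and that $\beta_p\sim R_\lambda^{\chi}$, $\la\omega^3\ra\sim R_\lambda^{x}$ and $-{\cal S}\sim R_\lambda^{y}$ with $y\ge0$. Since $\la\bw\cdot S\bw\ra\le\la\omega^2\sigma\ra/\sqrt3\le(\gamma/3)^{1/2}\la\omega^3\ra$, we have $x\ge y$, and (\ref{product}) gives
\begin{equation}
\chi\ge2x-y\ge y .
\end{equation}
The multifractal model has $\chi=x=y$, so it predicts the slowest growth allowed. If the vorticity moment outgrows the skewness, the acceleration variance must do so by at least twice the margin. The reported values $\chi\approx0.25$ \cite{bs} and $y\approx0.14$ \cite{buaria} can persist under these conditions only if $x$ is no larger than about $0.20$.

Some limits of these results should be kept in mind. They assume smooth periodic flow, and they do not determine $\chi$. The constant in (I) comes from a compactness argument, and we have no numerical value for it. In intermittent turbulence the low order moment $\la|\delta_\br^2\bu|\ra$ is expected to decrease slowly with Reynolds number, so (I) need not give a uniform floor there. Bounds (\ref{two}) and (\ref{rsh}) are suited to that case. They hold in every stationary flow, but we have not derived from the dynamics that $\Theta$ stays away from zero.

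In summary, the cancellation in the Hill-Wilczak formula can be complete in an isotropic incompressible field with negative skewness. It cannot be nearly complete in a weakly forced stationary Navier-Stokes flow with given nonzero skewness and given flatness, where the Heisenberg-Yaglom scaling holds as a lower bound. When the gradients become more intermittent, the mean square pressure gradient must grow at least as fast as refined similarity predicts, apart from the factor $\Theta^2$. Whether the cancellation can undo the intermittency correction is thereby reduced to a one point statistic that existing simulations can measure.

\end{multicols}
\end{document}
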